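\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dist}{{\rm dist}}

\title{K3 surface entropy and growth of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yu and Brandhorst--Mezzedimi determined which complex projective K3 surfaces have an automorphism of positive entropy. We estimate how many such automorphisms there are. If the Picard number $\rho$ is at least three then, outside $359$ known N\'eron--Severi lattices, the number of those of degree at most $B$ has order $B^{\delta}$. For surfaces containing a smooth rational curve we prove that $\delta=\rho-2-d^{-1/2+o(1)}$, where $d$ is the discriminant. For $\rho\ge4$ we find the exact leading term of $\rho-2-\delta$, and an explicit condition which guarantees automorphisms of maximal Salem degree.
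\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective K3 surface of Picard number $\rho\ge 3$, and let $d:=|\det \NS(X)|$. The topological entropy $h(f)$ of $f\in\Aut(X)$ is the logarithm of the spectral radius of $f^*|\NS(X)$. When $h(f)>0$, the characteristic polynomial of $f^*|\NS(X)$ has exactly one irreducible factor which is not cyclotomic (\cite{Mc02}). Its degree, the {\it Salem degree} of $f$, is even, hence at most $2\lfloor\rho/2\rfloor$. We fix an ample class $H$ and put
$$
N_X(B):=\#\{f\in\Aut(X)\mid h(f)>0,\ (f^*H,H)\le B\}.
$$

Yu \cite[Theorems 1.1, 1.2]{Yu22} proved that $N_X$ vanishes identically if and only if $\NS(X)$ lies in an explicit set $\sZ$ of $311$ lattices. Brandhorst--Mezzedimi \cite{BM22} obtained this independently. They later found the set $\sZ'$ of the $48$ lattices for which $\Aut(X)$ is virtually cyclic and of positive entropy; outside $\sZ\cup\sZ'$ the group $\Aut(X)$ is non-elementary (\cite[Theorem 1.1]{BM25}). Nikulin \cite{Ni14} showed that in each rank $\ge3$ only finitely many lattices have a nonzero vector with finite orbit under the symmetry group of a chamber, and by \cite{GMMRS26} there are none of rank $\ge46$.

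These results decide whether automorphisms of positive entropy exist, but they say little about their abundance. That is measured by
$$
\delta(X):=\limsup_{B\to\infty}\frac{\log\#\{f\in\Aut(X)\mid (f^*H,H)\le B\}}{\log B}\ \in[0,\rho-2].
$$
Outside $\sZ\cup\sZ'$ this is also the Hausdorff dimension of the limit set of $\Aut(X)$. It has been estimated numerically for individual surfaces, notably by Baragar (see \cite{Ba11}, \cite{Do16}). Our aim is to estimate it for all $X$ in terms of $\NS(X)$.

For an even hyperbolic lattice $L$ of rank $\rho\ge4$ and a prime $p$, let
$$
\alpha_p(L):=\lim_{j\to\infty}p^{-j(\rho-1)}\,\#\{x\in L/p^jL\mid x^2/2\equiv-1 \bmod p^j\},
$$
and define
$$
r(L):=\frac{(2\pi)^{\rho/2}}{\Gamma(\rho/2)\sqrt{|\det L|}}\ \prod_p\alpha_p(L).
$$
The analogous expression for a definite lattice is Siegel's mean number of roots in its genus.

\begin{theorem}\label{main1}
Let $X$ be a projective K3 surface with $\rho\ge3$.
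\begin{enumerate}
\item If $\NS(X)\in\sZ$, then $N_X=0$. If $\NS(X)\in\sZ'$, then $N_X(B)\asymp\log B$. In all other cases $N_X(B)\asymp B^{\delta(X)}$, and $\Aut(X)$ has $e^{(\delta(X)+o(1))T}$ conjugacy classes with entropy in $(0,T]$. Here $X$ and $H$ are fixed and $B,T\to\infty$.
\item If $X$ contains no smooth rational curve, then $\delta(X)=\rho-2$. Otherwise, uniformly as $d\to\infty$,
$$
\delta(X)=\rho-2-d^{-1/2+o(1)}.
$$
\item If $\rho\ge4$, then
$$
\delta(X)=\rho-2-\frac{r(\NS(X))}{2\pi}\bigl(1+O(d^{-\kappa})\bigr),
$$
where $\kappa>0$ and the implied constant are absolute.
\end{enumerate}
\end{theorem}

Part (1) and the first sentence of (2) follow quickly from the classifications above and from known counting theorems. The new content is the pair of displayed formulas, whose proofs use neither the classifications nor a computer. They show, for instance, that for every $\eta>0$ only finitely many N\'eron--Severi lattices have $\delta(X)\le\rho-2-\eta$. All lattices in $\sZ\cup\sZ'$ have $\delta(X)\le(\rho-2)/2$.

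The next result has no unspecified threshold.

\begin{theorem}\label{main2}
Let $X$ be a projective K3 surface with $\rho\ge4$ and $r(\NS(X))\le\frac12$. The latter condition holds whenever $d\ge2\cdot10^{12}$. Then
$$
\delta(X)\ge\rho-2-r(\NS(X)).
$$
Moreover, the number of automorphisms $f$ of Salem degree $2\lfloor\rho/2\rfloor$ with $(f^*H,H)\le B$ is $\asymp B^{\delta(X)}$, and no nonzero class in $\NS(X)$ has finite $\Aut(X)$-orbit.
\end{theorem}

Let us outline the proof. By a theorem of Sullivan, $\delta(X)$ can be read off from the bottom of the spectrum of the quotient of hyperbolic space by $\Aut(X)$. This quotient consists of a core of finite volume, coming from the nef cone, and of ends attached along the walls. The core is a congruence orbifold up to a finite cover, and the uniform spectral gap makes a function of small energy almost constant on it. The energy is then spent in crossing the walls. Siegel's formula gives their total area, and quantitative non-divergence shows that most points of a wall are far from all other walls. This reduces the problem to one variable.

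The spectral gap was used to prove finiteness theorems for arithmetic reflection groups in \cite{LMR06} and \cite{ABSW08}. Our test functions are of the kind used by Buser \cite{Bu82}. Theorem \ref{main1} (3) is analogous to Hensley's formula \cite{He92} for the dimension of the set of continued fractions with bounded entries.

Some questions remain open. For $\rho=3$, where the product defining $r(L)$ may diverge, we obtain the exponent of $d$ but no leading term. We do not determine the best value of $\kappa$. Theorem \ref{main2} bounds the discriminants in Nikulin's finite set, but it does not list its members.

\section{Lattices, spectra and Siegel's formula}\label{sec:lattices}

In this section we fix notation and state the results on spectra and on quadratic forms that we use. Throughout, $L$ is an even lattice of signature $(1,n)$ with $n\ge2$, and
$$
\rho=n+1,\qquad m:=n-1=\rho-2,\qquad d:=|\det L|.
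$$
Unless stated otherwise, implied constants depend only on $n$. The number of prime factors of $d$ is denoted by $\omega(d)$, and $C^{\omega(d)}=d^{o(1)}$ for each fixed $C>0$.

\subsection*{Chambers}
Let $\HH=\HH_L$ be one sheet of $\{x\in L\otimes\R\mid x^2=1\}$, with $\cosh\dist(x,y)=(x,y)$. The group ${\rm O}^+(L)$ of isometries of $L$ preserving $\HH$ has finite covolume. A {\it root} is a vector $v\in L$ with $v^2=-2$. Its {\it mirror} is $\HH_v:=\HH\cap v^\perp$, and
$$
\sqrt2\,\sinh\dist(x,\HH_v)=|(x,v)|.
$$
Let $D$ be the closure of a component of the complement of the mirrors, and let $A\subset{\rm O}^+(L)$ be its stabilizer. Then ${\rm O}^+(L)=W(L)\rtimes A$, where $W(L)$ is the Weyl group. We write $\delta(L)$ for the critical exponent of $A$. If $L$ has no roots, then $A$ has finite covolume and $\delta(L)=m$. {\it Until the end of Section \ref{sec:spectrum} we assume that $L$ has a root.}

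Integrals of $A$-invariant functions are taken modulo $A$ and divided by the volume of ${\rm O}^+(L)\backslash\HH$. Thus $\int_D1=1$. Let $\sigma$ be the area measure on $A\backslash\partial D$ divided by the same volume, and put
$$
\epsilon:=\sigma(\partial D).
$$
A root $v$ and a general point of $\HH_v$ determine a chamber, namely the adjacent one on which $v$ is positive. Hence, up to null sets,
\begin{equation}\label{eq:walls}
A\backslash\partial D=\bigsqcup_v\ {\rm O}^+(L)_v\backslash\HH_v,
\end{equation}
where $v$ runs over the ${\rm O}^+(L)$-orbits of roots. For $z\in\partial D$ lying on only one mirror, let $\gamma_z(s)$ be the unit speed normal geodesic with $\gamma_z(0)=z$ which is outside $D$ for $s>0$. The map $(z,s)\mapsto\gamma_z(s)$ has Jacobian $\cosh^ms$. We put
$$
I:=\int_\R\cosh^{-m}s\,ds=\frac{\sqrt\pi\,\Gamma(m/2)}{\Gamma(n/2)}.
$$

\subsection*{Spectra}
For an $A$-invariant Lipschitz function $\varphi$ on $\HH$, let $\sE(\varphi):=\int_\HH|\nabla\varphi|^2$ and $\bar\varphi:=\int_D\varphi$. We call $\varphi$ a {\it test function} if it is nonzero and has compact support modulo $A$. Let $\lambda(L)$ be the infimum of $\sE(\varphi)/\int_\HH\varphi^2$ over all test functions. By completeness, the infimum is unchanged if we allow all $\varphi\ne0$ for which both integrals are finite. The following holds for every discrete group of isometries of $\HH$.

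\begin{theorem}[{\cite{Su87}}]\label{thm:sullivan}
If $\delta(L)\ge m/2$, then $\lambda(L)=\delta(L)(m-\delta(L))$. Otherwise $\lambda(L)=m^2/4$.
\end{theorem}

The spectrum of the Laplacian of ${\rm O}^+(L)\backslash\HH$ on functions of mean zero lies in $[3/16,\infty)$. This is due to Selberg \cite{Se65} and Jacquet--Langlands \cite{JL70} for $n=2$, and to Burger--Sarnak \cite{BS91} for $n\ge3$. The restriction of a test function to $D$ extends by reflections to an ${\rm O}^+(L)$-invariant Lipschitz function. Therefore
\begin{equation}\label{eq:gap}
\int_D(\varphi-\bar\varphi)^2\le6\,\sE(\varphi).
\end{equation}

\subsection*{Siegel's formula}
We use Siegel's theorem on indefinite forms in the following shape. In at least four variables it holds for each single lattice, and not only on average over the genus.

\begin{theorem}[{\cite{Si51}, \cite{Kn61}; see also \cite{BR95}}]\label{thm:siegel}
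Let $\rho\ge4$ and let $F\ge0$ be a Borel function on $\R$. The mean value over $x\in{\rm O}^+(L)\backslash\HH$ of $\sum_{v^2=-2}F((v,x))$ equals
$$
\frac{\prod_p\alpha_p(L)}{\sqrt d}\cdot\frac{(2\pi)^{n/2}}{\Gamma(n/2)}\int_\R F(t)\Bigl(1+\frac{t^2}{2}\Bigr)^{n/2-1}dt.
$$
\end{theorem}

The expression after the dot is the real density, that is, the integral of $F((y,x))$ over the quadric $y^2/2=-1$ with respect to its Leray measure. By \eqref{eq:walls}, the mean value is also $\epsilon\int_\R F(\sqrt2\sinh s)\cosh^ms\,ds$. Substituting $t=\sqrt2\sinh s$, we get
\begin{equation}\label{eq:epsilon}
\epsilon=\frac{\sqrt2\,(2\pi)^{n/2}}{\Gamma(n/2)\sqrt d}\prod_p\alpha_p(L),\qquad\text{equivalently}\qquad\frac{\epsilon}{I}=\frac{m\,r(L)}{2\pi}.
\end{equation}

\begin{example}
The normalization can be checked on $L=U\oplus A_2$. Let $\chi$ be the nontrivial character modulo $3$ and $\ell:=\sum_{k\ge1}\chi(k)k^{-2}$. Then $\alpha_3=4/3$ and $\alpha_p=1-\chi(p)p^{-2}$ for $p\ne3$, so \eqref{eq:epsilon} gives $\epsilon=32\pi/(3\sqrt3\,\ell)$. The chamber is a Coxeter tetrahedron of volume $\sqrt3\,\ell/16$ and boundary area $2\pi/3$, which gives the same ratio.
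\end{example}

\begin{lemma}\label{lem:r}
If $\rho\ge4$, then $r(L)=d^{-1/2+o(1)}$ and $r(L)\le6000\,d^{-1/3}$.
\end{lemma}

\begin{proof}
Scaling $x$ by units shows that the limit defining $\alpha_p$ is attained at $j=1$ for odd $p$, and at $j=3$ for $p=2$. As $L$ has a root, all $\alpha_p$ are positive and $8^{-n}\le\alpha_2\le8$. For odd $p$, let $k\ge1$ be the rank of the form on $L/pL$. Then $p^{\rho-k}$ divides $d$, and counting points on a quadric over $\Z/p\Z$ gives $\alpha_p=1\pm p^{-\lfloor k/2\rfloor}$. In particular $2/3\le\alpha_p\le2$, and $|\alpha_p-1|\le p^{-2}$ if $p\nmid d$. This proves the first assertion.

Let $d_p$ be the $p$-part of $d$. Checking the cases $k=1$, $k\in\{2,3\}$ and $k\ge4$, we find $\alpha_3\le1.16\,d_3^{1/6}$ and $\alpha_p\le(1+p^{-2})d_p^{1/6}$ for $p\ge5$. Since $\prod_{p\ge5}(1+p^{-2})<1.1$, we get $\prod_p\alpha_p\le11\,d^{1/6}$. The number $(2\pi)^{\rho/2}/\Gamma(\rho/2)$ is multiplied by $4\pi/\rho$ when $\rho$ increases by $2$. So it is largest at $\rho=13$ or $14$, where it is less than $537$.
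\end{proof}

\section{Isolated mirrors}\label{sec:mirrors}

For $x\in\HH$, let $\vartheta(x)$ be the least radius of a closed ball around $x$ which meets two distinct mirrors. This function is $1$-Lipschitz and ${\rm O}^+(L)$-invariant. In this section we show that it is large on most of $\partial D$ when $d$ is large (Theorem \ref{thm:isolated}).

Each $z\in\HH$ defines a Euclidean norm by $\|y\|_z^2:=2(y,z)^2-y^2$. Let $v$ be a root, $M:=v^\perp_L$ and $z\in\HH_v$. Then $M$ is hyperbolic of rank $n$, and $|\det M|$ is $2d$ or $d/2$. If $w\ne\pm v$ is a root with $\dist(z,\HH_w)\le R$, then $\|w\|_z^2\le2+4\sinh^2R\le2e^{2R}$. The projection of $w$ to $M\otimes\R$ is orthogonal for $\|\cdot\|_z$ as well. Hence
\begin{equation}\label{eq:short}
y:=2w+(w,v)v\in M\setminus\{0\},\qquad\|y\|_z\le3e^R.
\end{equation}
So we have to show that $M$ rarely has a short vector.

Give $\R^n$ the standard Euclidean norm and the standard form of signature $(1,n-1)$, and let $G:={\rm SO}(1,n-1)^0$. For a discrete subgroup $P\subset\R^n$, let $|P|$ be its Euclidean covolume in its span, with $|0|=1$. The next lemma is proved by the method of \cite{EMM98}.

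\begin{lemma}\label{lem:balanced}
Let $n\ge3$. There is $c_n>0$ such that, for every lattice $\Lambda\subset\R^n$ of covolume $1$, some $g\in G$ satisfies $|gP|\ge c_n$ for all subgroups $P\subset\Lambda$.
\end{lemma}

\begin{proof}
Given a complete flag in $\R^n$, choose an isotropic vector $u$ which is neither in its hyperplane nor orthogonal to its line. This is possible as $n\ge3$. Let $u'$ be isotropic with $(u,u')=1$. Let $a_t\in G$ multiply $u$ by $e^{-t}$ and $u'$ by $e^t$, and fix $\langle u,u'\rangle^\perp$. A proper nonzero member of the flag has a basis in which one vector is outside $u^\perp$, while the others lie in $u^\perp$ and are independent modulo $u$. The wedge product of this basis has a nonzero component in the $e^t$-eigenspace of $a_t$. So for large $t$, the element $a_t$ multiplies volumes on all proper nonzero members by more than $2$. By compactness of the flag variety, there is a finite set $F\subset G$ which contains an element with this property for every flag. Choose $b\ge1$ such that no element of $F$ divides the volume on any subspace by more than $b$.

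For $P\subset\Lambda$ of rank $i$, put $[P]:=(4b)^{i(n-i)}|P|$, and let $\phi(\Lambda):=\min_P[P]\le1$. Suppose that $P,P'$ are primitive and that neither contains the other. From $|P\cap P'|\,|P+P'|\le|P|\,|P'|$ and the strict concavity of $i(n-i)$, we get
$$
\phi(\Lambda)^2\le[P\cap P']\,[P+P']\le(4b)^{-2}[P]\,[P'].
$$
Thus the primitive $P$ with $[P]\le2b\,\phi(\Lambda)$ form a chain. Take $g\in F$ for a flag which contains their spans. Then $\phi(g\Lambda)\ge\min\{1,2\phi(\Lambda)\}$. After finitely many steps we reach $\phi=1$, so $c_n=(4b)^{-n^2}$ works.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.2, 5.3]{KM98}}]\label{thm:KM}
Let $\Lambda\subset\R^n$ be a lattice with $|P|\ge c>0$ for all subgroups $P$, and let $u_t$ be a unipotent one-parameter subgroup of ${\rm SL}_n(\R)$. For all $T,\eta>0$, the set of $t\in[0,T]$ for which $u_t\Lambda$ has a nonzero vector of length at most $\eta$ has measure $\ll_{n,c}\eta^{1/n^2}T$.
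\end{theorem}

\begin{theorem}\label{thm:isolated}
Let $\rho\ge4$ and $R\ge0$. Then
$$
\sigma\{z\in\partial D\mid\vartheta(z)\le R\}\ll\epsilon\,\bigl(e^Rd^{-1/(2n)}\bigr)^{1/n^2}.
$$
\end{theorem}

\begin{proof}
Let $v$ and $M$ be as above. Identify $M\otimes\R$ with $\R^n$ as a quadratic space, and let $\Lambda:=|\det M|^{-1/(2n)}M$, which has covolume $1$. Since $n\ge3$, the orbit $G\Lambda$ carries an invariant probability measure. By Moore's theorem, a nontrivial unipotent one-parameter subgroup of $G$ acts ergodically on it. By Lemma \ref{lem:balanced}, the hypothesis of Theorem \ref{thm:KM} holds with $c=c_n/2$ on a nonempty open subset of the orbit. Applying Birkhoff's theorem at a typical point of this subset, we see that the lattices with a nonzero vector of length at most $\eta$ have measure $\ll\eta^{1/n^2}$ in $G\Lambda$.

This measure is the proportion of $z\in{\rm O}^+(M)\backslash\HH_v$ for which some nonzero $y\in M$ has $\|y\|_z\le\eta|\det M|^{1/(2n)}$. The proportion is the same in the finite cover ${\rm O}^+(L)_v\backslash\HH_v$. Now take $\eta=3e^R|\det M|^{-1/(2n)}$, use \eqref{eq:short}, and sum over $v$ by means of \eqref{eq:walls}.
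\end{proof}

\section{Estimates for the bottom of the spectrum}\label{sec:spectrum}

In this section we estimate $\lambda(L)$ in three ways: up to a constant factor, asymptotically, and with explicit constants. Let $t(x)$ be the signed distance from $x$ to $\partial D$, positive outside $D$. Let $q:\HH\to D$ be the nearest point retraction. Both maps are $1$-Lipschitz.

\begin{lemma}\label{lem:hardy}
Every test function satisfies
$$
\int_{\HH\setminus D}\varphi^2\le4\,\sE(\varphi)\qquad\text{and}\qquad\int_\HH\varphi^2\le\bar\varphi^2+10\,\sE(\varphi).
$$
\end{lemma}

\begin{proof}
The vector field $Y$ equal to $\tanh(t)\nabla t$ outside $D$ and to $0$ on $D$ is locally Lipschitz, because $q$ is. Let $x\notin D$. Near $x$, the function $t$ is at least the distance to the supporting hyperplane of $D$ at $q(x)$ orthogonal to the segment $[q(x),x]$, with equality at $x$. Hence $\Delta t\ge m\tanh t$ almost everywhere outside $D$, where $\Delta={\rm div}\,\nabla$. There we obtain ${\rm div}\,Y\ge\cosh^{-2}t+m\tanh^2t\ge1$. So
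$$
\int_{\HH\setminus D}\varphi^2\le\int_\HH\varphi^2\,{\rm div}\,Y=-2\int_\HH\varphi\,\langle Y,\nabla\varphi\rangle\le2\Bigl(\sE(\varphi)\int_{\HH\setminus D}\varphi^2\Bigr)^{1/2}.
$$
This gives the first inequality. The second follows from it and \eqref{eq:gap}.
\end{proof}

\subsection*{The order of magnitude}
Let $D_1:=\{x\in D\mid t(x)\ge-1\}$ and $\mu:=\int_{D_1}1$.

\begin{theorem}\label{thm:order}
We have $\lambda(L)\gg\mu$ and $(1-\mu)\lambda(L)\le\mu$.
\end{theorem}

\begin{proof}
For the second inequality, use the function equal to $\min\{1,-t\}$ on $D$ and to $0$ elsewhere.

Let $\varphi$ be a test function. If $\gamma$ is a unit speed geodesic, then
$$
\varphi(\gamma(0))^2\le2\varphi(\gamma(2))^2+4\int_0^2|\nabla\varphi(\gamma(s))|^2ds.
$$
At each point of $D_1$, the directions for which $\gamma(2)\notin D$ form a proportion $\gg1$ of all directions. We integrate over these unit vectors. As the geodesic flow preserves the Liouville measure, Lemma \ref{lem:hardy} gives $\int_{D_1}\varphi^2\ll\sE(\varphi)$. By \eqref{eq:gap} it follows that $\mu\bar\varphi^2\ll\sE(\varphi)$. By Lemma \ref{lem:hardy} again, $\mu\int_\HH\varphi^2\ll\sE(\varphi)$.
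\end{proof}

\subsection*{The leading term}

\begin{theorem}\label{thm:leading}
Let $\rho\ge4$. There is $\kappa=\kappa(n)>0$ such that
$$
\lambda(L)=\frac{\epsilon}{I}\bigl(1+O(d^{-\kappa})\bigr).
$$
\end{theorem}

\begin{proof}
There are finitely many $L$ of given rank and determinant, so we may assume that $d$ is large. Put $R:=\kappa\log d$ and $Z:=\{z\in\partial D\mid\vartheta(z)>2R\}$. By Lemma \ref{lem:r} and Theorem \ref{thm:isolated}, we can fix $\kappa$ so small that
\begin{equation}\label{eq:errors}
e^{mR}\epsilon\ll e^{-R},\qquad e^{mR}\sigma(\partial D\setminus Z)\ll\epsilon\,e^{-R}.
\end{equation}
We may assume $R\ge1$.

{\it Lower bound.} The map $(z,s)\mapsto\gamma_z(s)$ is injective on $Z\times[-R,\infty)$. Indeed, for $s>0$ we have $z=q(\gamma_z(s))$. For $-R\le s\le0$ the point $\gamma_z(s)$ lies in $D$, and $z$ is its unique nearest point on $\partial D$, because all other mirrors are at distance more than $R$ from $\gamma_z(s)$.

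Let $\varphi$ be a test function. It vanishes at $\gamma_z(s)$ for large $s$. So for $s_0\ge-R$, the Cauchy--Schwarz inequality gives
$$
\varphi(\gamma_z(s_0))^2\le I\int_{-R}^\infty|\nabla\varphi(\gamma_z(s))|^2\cosh^ms\,ds.
$$
Let $\|\cdot\|$ be the $L^2$-norm on $Z\times[-R,1-R]$ for the measure $d\sigma\,ds$. By injectivity and by \eqref{eq:gap},
$$
\|\varphi\|^2\le I\,\sE(\varphi),\qquad\|\varphi-\bar\varphi\|^2\le6\cosh^{-m}(R-1)\,\sE(\varphi).
$$
Since $m\ge2$, the triangle inequality yields $\sigma(Z)\bar\varphi^2\le I\,\sE(\varphi)(1+O(e^{-R}))$. By Lemma \ref{lem:hardy} and \eqref{eq:errors},
$$
\int_\HH\varphi^2\le\frac I\epsilon\bigl(1+O(e^{-R})\bigr)\sE(\varphi).
$$

{\it Upper bound.} Let $I_R:=\int_{-R}^R\cosh^{-m}s\,ds=I+O(e^{-R})$. Define a continuous function $\psi$ by $\psi=1$ on $(-\infty,-R]$, $\psi=0$ on $[R,\infty)$, and $\psi'(s)=-I_R^{-1}\cosh^{-m}s$ in between. Then $\int_\R\psi'(s)^2\cosh^ms\,ds=1/I_R$. Put
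$$
\varphi(x):=\min\{1,\vartheta(q(x))\}\cdot\psi(t(x)).
$$
This function is $A$-invariant, and its Lipschitz constant is $O(1)$.

If $x\notin D$ and $\varphi(x)\ne0$, then $t(x)<R$ and $q(x)$ lies on only one mirror. If $x$ is an interior point of $D$ and $\varphi(x)\ne1$, then $|t(x)|<R$, since $\vartheta(x)\ge|t(x)|$. In both cases $x=\gamma_z(s)$ with $s=t(x)\in[-R,R]$, where $z$ is a point of $\partial D$ nearest to $x$. At almost all remaining points $\nabla\varphi=0$.

Suppose that $z\in Z$ in this description. Then $\vartheta(q(x))>1$. This is clear for $s>0$, and for $s<0$ it follows from $\vartheta(x)\ge\max\{|s|,\vartheta(z)-|s|\}$. Hence $\varphi=\psi\circ t$ near $x$. For $z\notin Z$ we use $|\nabla\varphi|\ll1$. We obtain
$$
\sE(\varphi)\le\frac{\epsilon}{I_R}+O\bigl(e^{mR}\sigma(\partial D\setminus Z)\bigr),\qquad\int_\HH\varphi^2=1+O(e^{mR}\epsilon).
$$
By \eqref{eq:errors}, $\lambda(L)\le(\epsilon/I)(1+O(e^{-R}))$.
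\end{proof}

\subsection*{An explicit bound}

\begin{theorem}\label{thm:explicit}
If $\rho\ge4$ and $r:=r(L)\le\frac12$, then $\delta(L)\ge m-r$.
\end{theorem}

\begin{proof}
The function $\cosh^m(s/\sqrt m)$ increases with $m$ and tends to $e^{s^2/2}$. In particular $\sqrt m\,I$ is at most its value $2\sqrt2$ at $m=2$. By \eqref{eq:epsilon},
$$
y:=\frac{\epsilon}{\sqrt m}=\frac{\sqrt m\,I\,r}{2\pi}\le0.46\,r.
$$
Let $\varphi=\min\{1,-\sqrt m\,t\}$ on $D$ and $\varphi=0$ elsewhere. Integration along the normals to the walls gives
$$
\sE(\varphi)\le my\int_0^1e^{s^2/2}ds\le1.2\,my
$$
and
$$
\int_\HH\varphi^2\ge1-y\int_0^1(1-s^2)e^{s^2/2}ds\ge1-0.75\,y.
$$
Therefore $\lambda(L)\le0.7\,mr<r(m-r)\le m^2/4$. The function $\delta(m-\delta)$ decreases on $[m/2,m]$, so the claim follows from Theorem \ref{thm:sullivan}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec:proof}

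Let $L=\NS(X)$, and let $D$ be the chamber given by the nef cone. By the Torelli theorem (\cite{PS71}), $\Aut(X)$ acts on $L$ with finite kernel through a subgroup $A_X\subset A$ of finite index. If $x=H/\sqrt{H^2}$, then $(f^*H,H)=H^2\cosh\dist(f^*x,x)$. Hence $\delta(X)=\delta(L)$.

The surface $X$ contains a smooth rational curve if and only if $L$ has a root. If there is no root, then $\delta(X)=\rho-2$. In this case $r(L)=0$ for $\rho\ge4$, by Theorem \ref{thm:siegel}, which holds with or without roots. So in proving Theorem \ref{main1} (2), (3) we may assume that $L$ has a root. As $\rho\le20$, constants depending only on $\rho$ are absolute.

\subsection*{Case $\rho\ge4$}
By Theorem \ref{thm:leading} and \eqref{eq:epsilon},
$$
\lambda(L)=\frac{m\,r(L)}{2\pi}\bigl(1+O(d^{-\kappa})\bigr),
$$
and this is $O(d^{-1/3})$ by Lemma \ref{lem:r}. For large $d$, Theorem \ref{thm:sullivan} gives $m-\delta(L)=\lambda(L)/m+O(\lambda(L)^2)$. This proves (3), the finitely many remaining lattices being absorbed in the implied constant. Part (2) follows from (3) and Lemma \ref{lem:r}.

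\subsection*{Case $\rho=3$}
By Theorems \ref{thm:sullivan} and \ref{thm:order}, it suffices to prove $\mu=d^{-1/2+o(1)}$. We use standard facts on quaternion orders, for which see \cite{Vo21}.

Form the Clifford algebra of $L$ with the relations $xx=(x,x)/2$. Its even part $\sO$ is an order of reduced discriminant $d/2$ in an indefinite quaternion algebra $\sB$. Conjugation identifies $\sB^\times/\Q^\times$ with ${\rm SO}(L\otimes\Q)$, and $\sO_p^\times$ preserves $L_p:=L\otimes\Z_p$. The group $\sO^1$ of units of reduced norm $1$ acts through a subgroup of finite index in ${\rm O}^+(L)$. We have
\begin{equation}\label{eq:area}
{\rm area}(\sO^1\backslash\HH)=d^{1+o(1)}.
\end{equation}
Indeed, for a maximal order $\sO'\supset\sO$ the area is $\frac\pi3\prod(p-1)$, the product being over the primes ramified in $\sB$. By strong approximation, the index of $\sO^1$ in $(\sO')^1$ is the product of the local indices. The index at $p$ equals $[\sO'_p:\sO_p]$ up to a bounded factor, because units have density between $1/4$ and $1$ in a local order and their reduced norms have index at most $4$ in $\Z_p^\times$.

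It remains to show that the $1$-neighbourhood of the mirrors has area $d^{1/2+o(1)}$ in $\sO^1\backslash\HH$. We proceed in three steps.

{\it Step 1.} Say that two roots have the same {\it type} if they are conjugate under $\sO_p^\times$ for every $p$. We claim that there are at most $64\cdot4^{\omega(d)}$ types. For roots $v,v'$, the element $\beta=1-v'v$ of $\sO$ satisfies $\beta v=v'\beta$ and has reduced norm $2-(v,v')$. So for odd $p$, any $k$ pairwise non-conjugate roots have a Gram matrix congruent modulo $p$ to $2J-4\cdot{\rm Id}$, where all entries of $J$ are $1$. This matrix has rank at least $k-1$, hence $k\le4$. If $v'\equiv v\bmod 4L$, then $\beta/2\in\sO_2^\times$, so there are at most $64$ classes at $2$. If $p\nmid d$, then $p$ is odd and $\sO_p^\times$ maps onto ${\rm SO}(L_p)$, which is transitive on roots by Witt's theorem. The claim follows.

{\it Step 2.} Fix a root $v$ and let $M=v^\perp_L$. The centralizer $K$ of $v$ in $\sB$ is the even Clifford algebra of $M\otimes\Q$. The order $S:=K\cap\sO$ has discriminant $\Delta_v:=|\det M|\in\{2d,d/2\}$. We denote conjugation by a dot and finite adelization by a hat.

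A root $v'$ of the type of $v$ can be written as $v'=\beta^{-1}\cdot v=u\cdot v$ with $\beta\in\sB^\times$ and $u\in\widehat\sO^\times$. The class of $\beta u$ in $K^\times\backslash\widehat K^\times/\widehat S^\times=\Pic(S)$ defines an injection from the set of $\sO^\times$-orbits of such roots to $\Pic(S)$. The image consists of the classes of elements of $\widehat K^\times\cap\sB^\times\widehat\sO^\times$. It contains all squares. In fact $\alpha^2=(\alpha\bar\alpha)(\alpha/\bar\alpha)$, where $\alpha\bar\alpha\in\Q^\times\widehat\Z^\times$, and $\alpha/\bar\alpha\in\sB^1\widehat\sO^1$ by strong approximation. By genus theory, the type of $v$ therefore consists of $|\Pic(S)|\,d^{o(1)}$ orbits under $\sO^1$.

{\it Step 3.} Let $T_v$ be the $1$-neighbourhood of $\HH_v$, and let $\nu(x)$ be the number of roots $w$ with $x\in T_w$. The area in question equals
\begin{equation}\label{eq:unfold}
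\sum_v\int_{S^1\backslash T_v}\frac{dx}{\nu(x)}.
\end{equation}
Here $v$ runs over the $\sO^1$-orbits of roots, $S^1=S\cap\sO^1$ is the stabilizer of $v$, and $dx$ is hyperbolic area. Let $z$ be the projection of $x\in T_v$ to $\HH_v$. A vector $y$ in \eqref{eq:short} comes from at most two roots $w$. Hence $\nu(x)\ll1$ as soon as $\|y\|_z\ge1/2$ for all nonzero $y\in M$. Since $\|y\|_z^2\ge|y^2|$, only isotropic vectors can violate this condition.

Suppose that $2d$ is not a square. Then $M$ has no isotropic vectors, so the term of $v$ in \eqref{eq:unfold} is comparable to the length of $S^1\backslash\HH_v$, hence to the regulator of $S$. By Siegel's theorem \cite{Si35}, the product of this regulator and $|\Pic(S)|$ is $\Delta_v^{1/2+o(1)}$. By Steps 1 and 2, the area is $d^{1/2+o(1)}$.

Suppose that $2d$ is a square. Then $S^1=\{\pm1\}$ and $\Pic(S)\cong(\Z/\sqrt{\Delta_v}\,\Z)^\times/\{\pm1\}$. So there are $d^{1/2+o(1)}$ orbits of roots. Let $e_1,e_2$ be the primitive isotropic vectors of $M$ in the closure of the positive cone. Then $1\le(e_1,e_2)\le\Delta_v$, and $(z,e_1)(z,e_2)=(e_1,e_2)/2$ for $z\in\HH_v$. The segment of $\HH_v$ on which both factors are at least $1/2$ has length $\log(2(e_1,e_2))$. Over this segment $\nu\ll1$, so each term of \eqref{eq:unfold} is $\gg1$.

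The rest of $T_v$ lies in the two horoballs $\{x\mid(x,e_i)\le2\}$. The element $1+e_iv$ of $\sO^1$ acts as a parabolic isometry $g$ fixing $e_i$, with $(x,gx)=1+(x,e_i)^2$. Thus the image of each horoball in $\sO^1\backslash\HH$ has area $O(1)$, and the image of $T_v$ has area $O(\log d)$. Again the total area is $d^{1/2+o(1)}$. Together with \eqref{eq:area}, this proves (2) for $\rho=3$.

\subsection*{Counting automorphisms}
We prove Theorem \ref{main1} (1). The assertion for $\sZ$ is \cite[Theorem 1.2]{Yu22}. For $L\in\sZ'$, an element of positive entropy generates a subgroup of finite index in $A_X$, so $N_X(B)\asymp\log B$.

In the other cases $A_X$ is non-elementary by \cite{BM25}, and it is geometrically finite by \cite{Ki}, \cite{Ta}. For such a group with critical exponent $\delta$, the limit set has Hausdorff dimension $\delta$ (\cite{Su84}), and
\begin{equation}\label{eq:count}
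\#\{g\in A_X\mid(gH,H)\le B\}\asymp B^{\delta}
\end{equation}
by \cite{Ro03}. From here on, constants may depend on $X$ and $H$. Multiplication by a fixed element changes $(gH,H)$ by a bounded factor. So \eqref{eq:count} also holds for each coset of each subgroup of finite index.

Choose $g_0\in A_X$ with trace $\tau>\rho$, for instance a high power of an element of positive entropy. Every $g\in A_X$ congruent to $g_0$ modulo $2\tau$ has $|{\rm tr}(g)|>\rho$, hence positive entropy. Therefore $N_X(B)\asymp B^\delta$.

The entropy of an automorphism is its translation length on $\HH$. By geometrical finiteness, every axis has an $A_X$-translate which meets a fixed compact set. So \eqref{eq:count} bounds the number of conjugacy classes with entropy in $(0,T]$ by $O(e^{\delta T})$. A torsion-free subgroup of finite index in $\Aut(X)$ has $\gg e^{\delta T}/T$ such classes by the prime geodesic theorem (\cite{Ro03}), and boundedly many of them lie in one class of $\Aut(X)$. This completes the proof of Theorem \ref{main1}.

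\subsection*{Maximal Salem degree}
We prove Theorem \ref{main2}. If $d\ge2\cdot10^{12}$, then $r(L)\le1/2$ by Lemma \ref{lem:r}. The inequality for $\delta(X)$ is Theorem \ref{thm:explicit}. Both assertions are trivial if $L$ has no roots.

In particular $\delta(X)>m-1\ge m/2$. So $A_X$ is non-elementary, and its limit set lies in no proper round subsphere of the boundary of $\HH$. It follows that $A_X\cap{\rm SO}(L)$ is Zariski dense in the connected algebraic group ${\rm SO}(L\otimes\Q)$ (see \cite{CG74}). The same is true of its subgroups of finite index, so no nonzero class has finite orbit.

For $g\in{\rm SO}(L)$, let $P_g$ be the characteristic polynomial of $g$, divided by $x-1$ if $\rho$ is odd. Let $\Phi$ be the product of all cyclotomic polynomials of degree at most $\rho$. The resultant ${\rm Res}(P_g,\Phi)$ is an integral polynomial in the entries of $g$, and it does not vanish identically on the special orthogonal group. So it is nonzero at some $g_0\in A_X\cap{\rm SO}(L)$. Choose an odd prime $p$ which does not divide this value. If $g\in A_X$ is congruent to $g_0$ modulo $p$, then $\det g=1$ and $P_g$ has no cyclotomic factor. Hence $g$ has positive entropy and Salem degree $\deg P_g=2\lfloor\rho/2\rfloor$. Applying \eqref{eq:count} to this coset finishes the proof of Theorem \ref{main2}.

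\begin{thebibliography}{GMMRS26}

\bibitem[ABSW08]{ABSW08} Agol, I., Belolipetsky, M., Storm, P., Whyte, K.: {\em Finiteness of arithmetic hyperbolic reflection groups}, Groups Geom. Dyn. 2 (2008), 481--498.

\bibitem[Ba11]{Ba11} Baragar, A.: {\em The ample cone for a K3 surface}, Canad. J. Math. 63 (2011), 481--499.

\bibitem[BR95]{BR95} Borovoi, M., Rudnick, Z.: {\em Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995), 37--66.

\bibitem[BM22]{BM22} Brandhorst, S., Mezzedimi, G.: {\em Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600.

\bibitem[BM25]{BM25} Brandhorst, S., Mezzedimi, G.: {\em On hyperbolic lattices whose reduced automorphism group is virtually abelian}, with an appendix by S. Brandhorst and M. Kirschmer, arXiv:2507.20743.

\bibitem[BS91]{BS91} Burger, M., Sarnak, P.: {\em Ramanujan duals II}, Invent. Math. 106 (1991), 1--11.

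\bibitem[Bu82]{Bu82} Buser, P.: {\em A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem[CG74]{CG74} Chen, S. S., Greenberg, L.: {\em Hyperbolic spaces}, Contributions to analysis, Academic Press, 1974, 49--87.

\bibitem[Do16]{Do16} Dolgachev, I.: {\em Orbital counting of curves on algebraic surfaces and sphere packings}, K3 surfaces and their moduli, Progr. Math. 315, Birkh\"auser, 2016, 17--53.

\bibitem[EMM98]{EMM98} Eskin, A., Margulis, G., Mozes, S.: {\em Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) 147 (1998), 93--141.

\bibitem[GMMRS26]{GMMRS26} Grabbel, T., Martin, G., Mezzedimi, G., Raitz von Frentz, M., Schmidt, P. J.: {\em On symmetries of hyperbolic lattices of large rank}, arXiv:2602.05652.

\bibitem[He92]{He92} Hensley, D.: {\em Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992), 336--358.

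\bibitem[JL70]{JL70} Jacquet, H., Langlands, R. P.: {\em Automorphic forms on ${\rm GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Ki]{Ki} Kikuta, K.: {\em Geometrical finiteness for automorphism groups via cone conjecture}, preprint.

\bibitem[KM98]{KM98} Kleinbock, D. Y., Margulis, G. A.: {\em Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) 148 (1998), 339--360.

\bibitem[Kn61]{Kn61} Kneser, M.: {\em Darstellungsma{\ss}e indefiniter quadratischer Formen}, Math. Z. 77 (1961), 188--194.

\bibitem[LMR06]{LMR06} Long, D. D., Maclachlan, C., Reid, A. W.: {\em Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. 2 (2006), 569--599.

\bibitem[Mc02]{Mc02} McMullen, C. T.: {\em Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002), 201--233.

\bibitem[Ni14]{Ni14} Nikulin, V. V.: {\em Elliptic fibrations on K3 surfaces}, Proc. Edinb. Math. Soc. (2) 57 (2014), 253--267.

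\bibitem[PS71]{PS71} Piatetski-Shapiro, I., Shafarevich, I.: {\em Torelli's theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 530--572.

\bibitem[Ro03]{Ro03} Roblin, T.: {\em Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Se65]{Se65} Selberg, A.: {\em On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965, 1--15.

\bibitem[Si35]{Si35} Siegel, C. L.: {\em \"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. 1 (1935), 83--86.

\bibitem[Si51]{Si51} Siegel, C. L.: {\em Indefinite quadratische Formen und Funktionentheorie I}, Math. Ann. 124 (1951), 17--54.

\bibitem[Su84]{Su84} Sullivan, D.: {\em Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem[Su87]{Su87} Sullivan, D.: {\em Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

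\bibitem[Ta]{Ta} Takatsu, T.: {\em Blown-up boundaries associated with ample cones of K3 surfaces}, preprint.

\bibitem[Vo21]{Vo21} Voight, J.: {\em Quaternion algebras}, Graduate Texts in Math. 288, Springer, 2021.

\bibitem[Yu22]{Yu22} Yu, X.: {\em K3 surface entropy and automorphism groups}, arXiv:2211.07526.

\end{thebibliography}
\end{document}
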